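\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sM}{\sqrt{M_-}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
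\newcommand{\CZ}{\mathcal Z}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Navier--Stokes approximation in bounded domains]
{A short proof of the compressible Navier--Stokes approximation for the
Boltzmann equation in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Duan and Liu compares a hard-sphere gas in a bounded, diffusely
reflecting container with the local Maxwellian of the non-slip compressible
Navier--Stokes flow. For data of the size of the Knudsen number $\eps$, the
difference is $O(\eps^{3/2})$ in $L^2$ and $O(\eps^{1/2})$ in weighted
$L^\infty$ for all time. We give a short proof, including global existence
for both equations, from part of the original hypotheses. The main tool is a
dissipation estimate in $H^1+\eps L^2$. We need no conormal derivatives,
velocity averaging, $L^6$ duality or stochastic cycles. We also show that the
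uniform $H^1$ bound on the flow used in the original proof fails in general.
A steady boundary corrector makes that bound unnecessary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boltzmann equation}
Let $\Om\subset\R^3$ be a smooth bounded domain with outer normal $n$. Put
\[
M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta},\qquad
M_-=M_{[1,0,1]}.
\]
A hard-sphere gas with Knudsen number $\eps$, diffusely reflected by a wall at
rest with temperature one, obeys
\begin{equation}\label{BE}
\pa_tF+v\cdot\na F=\frac1\eps Q(F,F),\qquad
F|_{n\cdot v<0}=\sqrt{2\pi}\,M_-\int_{n\cdot v'>0}F(v')\,n\cdot v'\,dv'
\ \text{ on }\pa\Om.
\end{equation}
Here $\na=\na_x$ and, with $v'-v=v_*-v_*'=[(v_*-v)\cdot\omega]\omega$,
\[
Q(F_1,F_2)=\int_{\R^3\times\mathbb S^2}|(v_*-v)\cdot\omega|
\,[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)]\,dv_*d\omega .
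\]

\subsection{Compressible Navier--Stokes equations}
At first order, the Chapman--Enskog expansion of \eqref{BE} gives
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\na u)+\na(\rho\theta)=\eps\dv[\mu(\theta)\sigma(u)],\\
&\tfrac32\rho(\theta_t+u\cdot\na\theta)+\rho\theta\dv u
=\eps\dv[\ka(\theta)\na\theta]+\tfrac\eps2\mu(\theta)|\sigma(u)|^2,
\end{aligned}\right.
\qquad [u,\theta]|_{\pa\Om}=[0,1].
\end{equation}
Here $\sigma(u)=\na u+(\na u)^T-\frac23(\dv u)I$, $\mu=\mu_1\sqrt\theta$ and
$\ka=\ka_1\sqrt\theta$, with $\mu_1,\ka_1>0$ as in \eqref{coef}. We write
\[
[\rho-1,u,\theta-1]=\eps V,\qquad V=(\vr,U,\vt),\qquad W=(U,\vt),\qquad
p=\vr+\vt .
\]
Time derivatives at $t=0$ are computed from \eqref{NS}. The data are
\emph{compatible} if $W(0)$ and $W_t(0)$ vanish on $\pa\Om$.

\subsection{Main results}
\begin{theorem}\label{main}
Let $w=(1+|v|^2)^{\ell/2}$ with $\ell>3/2$. There are $\ka_0,\eps_0>0$ with the
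following property. Let $0<\eps\le\eps_0$, and let $[\rho_0,u_0,\theta_0]$ be
compatible data with
\begin{equation}\label{data}
\|(V,V_t)(0)\|_{H^1}+\eps\|(V,V_t)(0)\|_{H^2}+\|V_{tt}(0)\|_{L^2}\le\ka_0 .
\end{equation}
Then \eqref{NS} has a unique global solution with $V\in C([0,\infty);H^2)$ and
$W\in L^2_{\rm loc}([0,\infty);H^3)$. Problem \eqref{BE} with
$F(0)=M_{[\rho_0,u_0,\theta_0]}$ has a unique global mild solution for which
$wF/\sM$ is bounded on bounded time intervals. Moreover $F\ge0$ and
\begin{equation}\label{rates}
\sup_{t\ge0}\Big\|\frac{F-M_{[\rho,u,\theta]}}{\sM}\Big\|_{L^2_{x,v}}
\ls\eps^{3/2},\qquad
\sup_{t\ge0}\Big\|\frac{w(F-M_{[\rho,u,\theta]})}{\sM}\Big\|_{L^\infty_{x,v}}
\ls\eps^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{DL}, where $\eps$ is also taken small. The
hypothesis there is $\|V(0)\|_{\mathbf X_\eps}\le\ka_0$. The norm
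$\mathbf X_\eps$ includes every term of \eqref{data}, as well as third time
derivatives and conormal derivatives. Compatibility is implicit there, since
every solution with finite $\mathbf X_\eps$ norm has compatible data. The
solution is written in \cite{DL} as
$F=M_{[\rho,u,\theta]}+\eps G+\eps^{3/2}R$, with $G$ the Chapman--Enskog
correction. This formula defines $R$, and the equation for $R$ is \eqref{BE}
rewritten.
\end{remark}

\begin{remark}\label{fail}
We do not recover the auxiliary estimate of \cite[Theorem 2.1]{DL}, which
bounds $V$ and $V_t$ in $L^\infty(0,\infty;H^1)$ uniformly in $\eps$, because
it is false. Take the data $[1+\eps\phi,0,1]$ with $\phi\in C_c^\infty(\Om)$
small and nonzero. If the estimate held, a subsequence of $V$ would converge
as $\eps\to0$ to a solution of
\[
\vr_t=\tfrac32\vt_t=-\dv U,\qquad U_t+\na p=0,\qquad W(t)\in H^1_0 .
\]
Then $p=\phi+\frac52\vt\in H^1_0$ as well. So the zero extension of $(p,U)$
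solves $p_t+\frac53\dv U=0$, $U_t+\na p=0$ in all of $\R^3$. By Huygens'
principle, a wave that stays in $\overline\Om$ vanishes for large $t$, hence
for all $t$. This contradicts $p(0)=\phi$.
\end{remark}

\subsection{Literature}
The approximation of \eqref{BE} by \eqref{NS} was studied by Kawashima,
Matsumura and Nishida \cite{KMN} in the whole space, by Liu, Yang and Zhao
\cite{LYZ} without boundaries and uniformly in $\eps$, and by Esposito,
Lebowitz and Marra \cite{ELM} for steady flow in a slab. For Theorem
\ref{main} we know of no earlier argument except that of Duan and Liu
\cite{DL}. It combines conormal estimates for \eqref{NS} with Guo's
$L^2$--$L^\infty$ method \cite{Guo}, in the $L^2$--$L^3$--$L^6$--$L^\infty$
form due to Esposito, Guo, Kim and Marra \cite{EGKM2}. The obstruction in
Remark \ref{fail} is the viscous layer that sound waves create at a wall. It
is known from Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} and from
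Jiang and Masmoudi \cite{JM}.

Several ideas below are borrowed. Lemmas \ref{dens} and \ref{L2} use the test
function method of \cite{EGKM1,BCMT}, with a resolvent as in Dolbeault, Mouhot
and Schmeiser \cite{DMS}. The cancellation in Lemma \ref{steady}, between
Stokes or Poisson test functions and the conservation laws, is that of Ouyang
and Wu \cite{OW}. Section \ref{secinf} is a version of Guo's argument. That
one bounce suffices for small $\eps$ was observed by Guo, Jung and Zhou
\cite{GJZ}. On the fluid side, the reduction to a Lam\'e system with a complex
coefficient and the use of Lagrangian coordinates are standard; see Danchin
and Tolksdorf \cite{DT}. The use of weak $L^3$ follows Meyer \cite{Me} and
Yamazaki \cite{Ya}.

\subsection{Strategy of the proof}
For $\eps\le\la\le1$ define
\[
\|g\|_{Y_\la}=\inf_{g=g_1+g_2}\big(\|g_1\|_{H^1}+\la^{-1}\|g_2\|_{L^2}\big),
\qquad Y=Y_\eps .
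\]
Both equations dissipate the norm of $Y$. Products are then handled by
H\"older's and Sobolev's inequalities, in the form
\begin{equation}\label{prod}
\|fg\|_{L^2}\ls\|f\|_{L^{3,\infty}}\|g\|_{H^1},\qquad
\|fg\|_{L^2}\ls\big(\|f\|_{L^{3,\infty}}+\la\|f\|_{L^\infty}\big)\|g\|_{Y_\la}.
\end{equation}

\noindent\emph{Part I. The flow.} Energy estimates are made for $V$, $V_t$ and
$V_{tt}$ only. Space derivatives come from elliptic regularity. The $H^1$
bound is replaced by an $L^{3,\infty}$ bound, which follows from Duhamel's
formula for the Stokes and heat equations.

\smallskip
\noindent\emph{Part II. The remainder.} We linearize at $M_-$. One estimate in
$L^2_tY$ replaces the $L^2$, $L^3$ and $L^6$ estimates of \cite{DL}. The
Chapman--Enskog correction violates the wall condition, and the energy method
alone would then give only $\eps^{5/4}$ in the first bound of \eqref{rates}.
Subtracting the \emph{steady} solution with the same boundary error recovers
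the missing $\eps^{1/4}$. The $L^\infty$ bound requires only averages over
space-time cylinders of size $\eps$. Half a time derivative controls these, so
the Boltzmann equation is never differentiated.

\subsection{Organization of the paper}
Section \ref{secNS} solves \eqref{NS}. Sections \ref{secL2} and \ref{secinf}
contain the linear kinetic estimates, and Section \ref{secglob} proves Theorem
\ref{main}. The classical facts that we use are stated in Section
\ref{secapp}.

\smallskip
\noindent\emph{Notations.}
\begin{itemize}
\item Constants in $\ls$ depend only on $\Om$ and $\ell$. The $L^2$ norm and
product are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_q$,
$\|\cdot\|_{q,r}$ are Lebesgue and Lorentz norms. We write $|\cdot|_\pa$ for
the $L^2$ norm on $\pa\Om$, or on $\ga_\pm=\{x\in\pa\Om,\ \pm n\cdot v>0\}$
with weight $|n\cdot v|$. Further $L^qE=L^q(0,T;E)$ and
$L^*E=L^2E\cap L^\infty E$.
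\item $\|f\|_\sharp=\|f\|_\infty+\|\na f\|_3+|\na f|_\pa$ and
$\|f\|_{1,\eps}=\|f\|+\eps\|\na f\|$. The norm dual to $\|\cdot\|_{1,\eps}$ on
$H^1_0$ is $\|\cdot\|_{-1,\eps}$. Thus $\|\na g\|_{-1,\eps}\ls\|g\|_Y$.
\item $\La=(\La_1,\La_2)=(-\mu_1\dv\sigma,-\ka_1\Delta)$, with Dirichlet
conditions. The orthogonal projection onto $L^2_\sigma\times L^2$ is $\Pi$,
where $L^2_\sigma$ consists of the divergence-free fields tangent to $\pa\Om$.
The Stokes--Laplace operator on this space is $\sA=\Pi\La$.
\item $J=(1+\eps^2\La)^{-1}$ and $\|b\|_\La^2=(b,\La Jb)$. Since
$b=Jb+\eps^2\La Jb$, elliptic regularity gives
\begin{equation}\label{J}
\|b\|_Y\ls\|Jb\|_{H^1}+\eps\|Jb\|_{H^2}\sim\|b\|_\La,\qquad
\langle f,Jf\rangle\sim\|Jf\|_{1,\eps}^2\sim\|f\|_{-1,\eps}^2 .
\end{equation}
For $b\in H^1_0$ we have $\|b\|_\La\ls\|b\|_{H^1}$.
\end{itemize}

\section{Solutions of the compressible Navier--Stokes equations}\label{secNS}

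Let $\bar\rho=1+O(\ka_0\eps)$ be the mean of $\rho_0$. Dividing $F$, $\rho$
and $\eps$ by $\bar\rho$ preserves \eqref{BE} and \eqref{NS}. So we assume
from now on that $\int_\Om\vr=0$. System \eqref{NS} reads
\begin{equation}\label{V}
\vr_t+\dv U=N_0,\qquad U_t+\na p+\eps\La_1U=N_1,\qquad
\tfrac32\vt_t+\dv U+\eps\La_2\vt=N_2 .
\end{equation}
Here $N_0=-\eps\dv(\vr U)$, and $N=(N_0,N_1,N_2)$ is a finite sum of terms
\begin{equation}\label{types}
\eps\alpha V\na V,\qquad\eps^2\alpha V\na^2W,\qquad\eps^2\alpha\na W\na W,
\end{equation}
where $\alpha$ stands for a smooth function of $\eps V$. On $[0,T]$ put
\begin{align*}
[f]&=\|(f,f_t)\|_{L^\infty L^{3,\infty}}
+\eps^{1/2}\Big(\sup_t\|f\|_\sharp+\|(f,f_t)\|_{L^*H^1}+\|f_{tt}\|_{L^2Y}\Big)
+\eps\|f\|_{L^*H^2},\\
\de(T)&=[V]+\|V_{tt}\|_{L^\infty L^2}+\eps^{1/2}\|W_{tt}\|_{L^2H^1}
+\eps\|W_t\|_{L^*H^2}+\eps^2\|W\|_{L^*H^3}.
\end{align*}

\begin{theorem}\label{fluid}
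For the data of Theorem \ref{main}, the solution of \eqref{V} is global and
\[
\de(\infty)+\eps^{1/2}\|W(0)\|_{H^2}\ls\ka_0 .
\]
\end{theorem}

We need two linear lemmas on the density. The first is used again in Section
\ref{secL2}.

\begin{lemma}\label{dens}
Let $a,b\in C([0,T];L^2)$ satisfy $\int_\Om a=0$ and $b_t+\na a=f$. Suppose
that $|\langle a_t,\phi\rangle-(b,\na\phi)|\le e(t)\|\phi\|_{1,\eps}$ for all
$\phi\in H^1$. Then
\[
\|a\|_{L^2Y}^2\ls\eps^{-1}\|(a,b)\|_{L^\infty L^2}^2
+\int_0^T\big(\|b\|_\La^2+\|f\|_{-1,\eps}^2+e^2\big)\,dt .
\]
\end{lemma}
\begin{proof}
Let $\varphi=J\na a$. Then $|(b,\varphi)|\ls\eps^{-1}\|a\|\|b\|$ and
\[
\frac d{dt}(b,\varphi)+\langle\na a,\varphi\rangle
=\langle f,\varphi\rangle-\langle a_t,\dv Jb\rangle .
\]
By \eqref{J}, $\langle\na a,\varphi\rangle\sim\|\varphi\|_{1,\eps}^2$ and
$\|\dv Jb\|_{1,\eps}\ls\|b\|_\La$. Also
\[
|(b,\na\dv Jb)|\le\|\dv Jb\|^2+\eps^2\|\La Jb\|\|\na\dv Jb\|\ls\|b\|_\La^2 .
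\]
So $\int\|\varphi\|_{1,\eps}^2dt$ obeys the stated bound. The pressure in the
Stokes problem with force $\na a=\varphi+\eps^2\La_1\varphi$ is $a$. Applying
Lemma \ref{ell} to the two summands, with $m=1$ and $m=0$, gives
$\|a\|_Y\ls\|\varphi\|_{1,\eps}$.
\end{proof}

\begin{lemma}\label{transp}
Let $m\in\{1,2\}$ and $U\in C([0,T];H^3\cap H^1_0)$, with
$\eta=\eps^2\|U\|_{L^\infty H^3}$ small. Given $\pi(0)\in H^m$,
$f\in L^2H^{m-1}$ and $g\in L^2H^m$, the problem
\begin{equation}\label{qs}
\pi_t+\eps U\cdot\na\pi+\dv z=g,\qquad\eps\La_1z+\na\pi=f,\qquad z|_{\pa\Om}=0
\end{equation}
has a unique solution. For some $c_0>0$ it satisfies
\begin{multline*}
\|\na\pi(t)\|_{H^{m-1}}+\eps\|z(t)\|_{H^{m+1}}
\ls e^{-c_0t/\eps}\|\pi(0)\|_{H^m}+\|f(t)\|_{H^{m-1}}\\
+\int_0^te^{-c_0(t-t')/\eps}\big(\eps^{-1}\|f\|_{H^{m-1}}+\|g\|_{H^m}\big)\,dt'.
\end{multline*}
\end{lemma}
\begin{proof}
The operator $S=-\dv\La_1^{-1}\na$ is bounded on $H^m$. Eliminating $z$ gives
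\[
\pi_t+\eps U\cdot\na\pi+\eps^{-1}S\pi=g-\eps^{-1}\dv\La_1^{-1}f .
\]
It suffices to show that the propagator is $O(e^{-c_0t/\eps})$ on $H^m/\R$.

Let $\operatorname{Re}\zeta\ge0$. For functions of mean zero,
$(\zeta+S)\pi=\phi$ means that $\La_1y+\na\pi=0$ and $\zeta\pi+\dv y=\phi$
for some $y\in H^1_0$. If $\zeta=0$, this is the Stokes problem. Otherwise it
is the coercive system $\La_1y-\zeta^{-1}\na\dv y=-\zeta^{-1}\na\phi$. In both
cases there is exactly one solution $\pi\in H^m$ for each $\phi\in H^m$. So the
spectrum of $S$ on $H^m/\R$ is a compact subset of
$\{\operatorname{Re}\zeta>0\}$. Fix $T_0$ with $\|e^{-T_0S}\|\le1/4$.

On a time interval of length $T_0\eps$, the flow $\chi$ of $\eps U$ fixes
$\pa\Om$, and $\|\chi-\mathrm{id}\|_{H^3}\ls\eta$. Composition with
$\chi^{\pm1}$ has norm $1+O(\eta)$. It removes the transport term and replaces
each $\na$ in $S$ by $(\na\chi)^{-T}\na$. Since $H^2$ multiplies $L^2$, $H^1$
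and $H^2$, this changes $S$ by $O(\eta)$ in operator norm. The equation is now
a linear ordinary differential equation in $H^m$. For small $\eta$, its
propagator over the interval has norm at most $1/2$ on $H^m/\R$. Iterating
over such intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluid}]
By Lemma \ref{local} there is a local solution, $\de(T)$ is continuous, and
the solution continues while $\de$ is small. We show that $\de(0)\ls\ka_0$ and
that, as long as $\de=\de(T)$ is small,
\begin{equation}\label{boot}
\de\ls\de_0:=\ka_0+\de^{3/2}.
\end{equation}
A continuity argument then gives $\de(\infty)\ls\ka_0$.

\smallskip
\emph{Step 1. The initial time.} In this step $t=0$. By \eqref{data} and
\eqref{agmon}, $\|V\|_\sharp\ls\ka_0\eps^{-1/2}$. By \eqref{types},
\[
\|N\|_{H^m}\ls\eps\|V\|_\sharp\big(\|V\|_{H^{m+1}}+\eps\|W\|_{H^{m+2}}\big),
\qquad m=0,1.
\]
Elliptic regularity gives
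$\eps\|W\|_{H^3}\ls\|W_t\|_{H^1}+\|V\|_{H^2}+\|N\|_{H^1}$. Absorbing the $H^3$
term, we get $\eps^2\|W\|_{H^3}\ls\ka_0$. Hence $\de(0)\ls\ka_0$ and
$\|N\|+\eps\|N\|_{H^1}\ls\ka_0\eps^{1/2}$. Now read \eqref{V} as a Stokes
problem and a Poisson problem:
\begin{equation}\label{SP}
\eps\La_1U+\na p=N_1-U_t,\quad\dv U=N_0-\vr_t,\qquad
\eps\La_2\vt=(\vr-\tfrac32\vt)_t+N_2-N_0 .
\end{equation}
The part of $W$ produced by the forces $-U_t$ and $(\vr-\frac32\vt)_t$ is
$O(\ka_0/\eps)$ in $H^3$. The rest is $O(\ka_0\eps^{-1/2})$ in $H^2$. So
\eqref{split} gives $\|W(0)\|_{H^2}\ls\ka_0\eps^{-1/2}$.

\smallskip
\emph{Step 2. The nonlinear terms.} Call $f$ \emph{admissible} if $[f]\ls\de$.
By \eqref{agmon} and the definition of $\de$, both $V$ and $\eps\na W$ are
admissible. If $f$ is admissible, so is $\alpha f$. Indeed, $\alpha$ and
$\eps\alpha'f$ have bounded $\sharp$-norm, so they multiply $L^2$,
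$L^{3,\infty}$, $H^1$ and $Y$. The two remaining terms of $(\alpha f)_{tt}$
are $O(\eps|V_t|(|V_t|+|f_t|))$, and they are handled by
$\|\eps g\|_Y\le\|g\|$ and \eqref{prod}.

Thus $N$ is a sum of terms $\eps f\na g$ with $f,g$ admissible. If $q$ is
$f\na g$ or $fg$ for such a pair, then
\begin{equation}\label{bil}
\eps\|(q,q_t)\|_{L^*L^2}+\eps^{3/2}\|q\|_{L^*H^1}\ls\de^2 .
\end{equation}
This follows from \eqref{agmon}, with the $\sharp$-norm placed on a function
that is not differentiated in time. For $j\le2$ we also have
\begin{equation}\label{bil2}
\|\pa_t^j(fg)\|_{L^2L^2}+\|\pa_t^j(f\na g)\|_{L^2H^{-1}}\ls\de^2\eps^{-1/2}.
\end{equation}
All terms here are covered by \eqref{prod}, except $f\na g_{tt}$ and
$f_{tt}\na g=\na(gf_{tt})-g\na f_{tt}$. For these, note that for
$\phi\in H^1_0$
\[
|\langle\na g_{tt},f\phi\rangle|\ls\|g_{tt}\|_Y\|f\phi\|_{1,\eps}
\ls\de\|g_{tt}\|_Y\|\phi\|_{H^1}.
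\]

\emph{Step 3. The energy estimate.} Let $j\le2$. Apply $\pa_t^j$ to \eqref{V}
and test with $\pa_t^jV$. The first-order terms on the left cancel. By
\eqref{bil2}, $N_1$ and $N_2$ contribute $O(\de^3)$ after integration in time.

For $N_0$, put $a=\pa_t^j\vr$ and write $\pa_t^j(\vr U)=aU+\omega_j$, where
$\omega_0=0$, $\omega_1=\vr U_t$ and $\omega_2=\vr U_{tt}+2\vr_tU_t$. The
contribution of $N_0$ is
\[
-\tfrac\eps2(\dv U,a^2)+\eps\langle\na a,\omega_j\rangle .
\]
For $j=2$ this is the usual $L^2$ identity for transport by a Lipschitz field
that vanishes on $\pa\Om$. By \eqref{V} and \eqref{bil}, $\|\dv U\|\ls\de$.
Hence
\[
|(\dv U,a^2)|\ls\big(\|\dv U\|+\eps^2\|\dv U\|_\infty\big)\|a\|_Y^2
\ls\de\|a\|_Y^2 .
\]
Since $\eps\|(\vr,U_t)\|_\sharp\ls\de$, we also have
$\|\omega_j\|_{1,\eps}\ls\de\|(V_t,U_{tt})\|_{H^1}$. So $N_0$ contributes
$O(\de^3)$ too. This bounds the first two terms in
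\begin{equation}\label{en}
\|\pa_t^jV\|_{L^\infty L^2}+\eps^{1/2}\|\pa_t^jW\|_{L^2H^1}
+\eps^{1/2}\|\pa_t^j\vr\|_{L^2Y}\ls\de_0,\qquad j\le2 .
\end{equation}
The third follows from \eqref{bil2} and Lemma \ref{dens}, with $b=\pa_t^jU$,
$e=\|\pa_t^j(\vr U)\|$ and $f=\pa_t^j(N_1-\na\vt-\eps\La_1U)$.

\smallskip
\emph{Step 4. Space derivatives.} Let $j\le1$. The pair
$(\pi,z)=\pa_t^j(p,U)$ solves \eqref{qs} with
\[
f=-\pa_t^{j+1}U+\pa_t^jN_1,\qquad g=\pa_t^{j+1}\vt+g_j,\qquad
g_j=\eps\pa_t^j(U\cdot\na\vt-\vr\dv U)-j\eps U_t\cdot\na p .
\]
We have $\eps\|g_j\|_{L^*H^1}\ls\de^2$. This follows from \eqref{bil} for
products of $V$ and $\eps\na W$, and from
$\|U_t\cdot\na p\|_{H^1}\ls\|U_t\|_{H^2}\|p\|_{H^2}$. Apply Lemma \ref{transp}
with $m=1$, using Cauchy--Schwarz in time for $\pa_t^{j+1}\vt$. This gives
\begin{equation}\label{p}
\|\pa_t^jp\|_{L^\infty H^1}+\eps\|\pa_t^jU\|_{L^\infty H^2}\ls\de_0 .
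\end{equation}
For the $L^2$ norms in time, split $(\pi,z)$ in two. Let $(\pi',z')$ solve
\eqref{qs} with force $-\pa_t^{j+1}U$ and zero remaining data, and let
$(\pi'',z'')$ be the rest. Lemma \ref{transp}, with $m=2$ and $m=1$
respectively, gives
\[
\|\na\pi'\|_{L^2H^1}+\eps\|z'\|_{L^2H^3}\ls\de_0\eps^{-1/2},\qquad
\|\na\pi''\|_{L^2L^2}+\eps\|z''\|_{L^2H^2}\ls\de_0 .
\]
By \eqref{en} and \eqref{split},
$\eps^{1/2}\|\pa_t^jp\|_{L^2H^1}+\eps\|\pa_t^jU\|_{L^2H^2}\ls\de_0$.

Next apply $\pa_t^j$ to the last equation of \eqref{SP}. By \eqref{en} and
\eqref{bil}, its right side is $O(\de_0)$ in $L^\infty L^2$. It is also the
sum of a term $O(\de_0\eps^{-1/2})$ in $L^2H^1$ and a term $O(\de_0)$ in
$L^2L^2$. Elliptic regularity and \eqref{split} give
$\eps\|\pa_t^j\vt\|_{L^*H^2}\ls\de_0$. Interpolating for $W$ and using
$\vr=p-\vt$, we obtain $\eps^{1/2}\|\pa_t^jV\|_{L^*H^1}\ls\de_0$.

Finally, $(\vr,U)$ solves \eqref{qs} with $f=N_1-U_t-\na\vt$ and
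$g=-\eps\vr\dv U$. By the above and \eqref{bil},
$\|f\|_{L^*H^1}+\eps\|g\|_{L^*H^2}\ls\de_0/\eps$. Lemma \ref{transp} with
$m=2$, and the last equation of \eqref{SP}, give
\[
\eps\|\vr\|_{L^*H^2}+\eps^2\|W\|_{L^*H^3}\ls\de_0 .
\]

\emph{Step 5. The $L^{3,\infty}$ and $\sharp$-norms.} Let $z\in H^1_0$ now be
the solution of the Stokes problem with no force and $\dv z=\dv U=N_0-\vr_t$.
By Steps 2--4,
\begin{equation}\label{zp}
\|(z,p,z_t,p_t)\|_{L^\infty H^1}+\eps\|(z,p)\|_{L^\infty H^2}\ls\de_0 .
\end{equation}
By \eqref{agmon}, $z$ and $p$ obey the required bounds. It remains to treat
$y=(U-z,\vt)$. Take the momentum equation, and the energy equation minus
$\frac52$ times the mass equation, in conservation form. They give
\[
\pa_t(U-z,\tfrac52\vt)+\eps\sA y=\Pi(Z_t+\eps\dv\CF),
\]
where
\begin{align*}
Z&=\big(-z-\eps\vr U,\ \ p-\tfrac32\eps\vr\vt-\tfrac12\eps\rho|U|^2\big),\\
\CF&=\big((\mu-\mu_1)\sigma(U)-\rho U\otimes U,\ \
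(\ka-\ka_1)\na\vt+\eps\mu\sigma(U)U-(\tfrac52\vt+\tfrac\eps2|U|^2)\rho U\big).
\end{align*}
By \eqref{zp} and \eqref{bil}, $\|(Z,Z_t)\|_{H^1}\ls\de_0$. The flux $\CF$ is
a sum of products of two admissible functions. These satisfy
$\|f\|_6^2\ls\|f\|_{3,\infty}\|f\|_\infty$, so
\[
\|(\CF,\CF_t)\|_{3/2,\infty}\ls\de^2,\qquad\|\dv\CF\|\ls\de^2\eps^{-3/4}.
\]

For dyadic $\xi\gtrsim1$, let $E_\xi$ be the spectral projection of
$\sA^{1/2}$ on $[\xi,2\xi)$. If $\phi=E_\xi\phi$ and $\|\phi\|=1$, then
$\|\phi\|_{H^m}\ls\xi^m$ for $m\le2$. So
$\|\phi\|_\sharp+\|\na\phi\|_{3,1}\ls\xi^{3/2}$. Green's formula gives
\[
|(\Pi Z,\La\phi)|\ls\|Z\|_{H^1}(\|\na\phi\|+|\na\phi|_\pa)
\ls\xi^{3/2}\|Z\|_{H^1}.
\]
Therefore
\[
\|E_\xi\Pi Z\|\ls\xi^{-1/2}\|Z\|_{H^1},\qquad
\|E_\xi\Pi\dv\CF\|\ls\min\big(\xi^{3/2}\|\CF\|_{3/2,\infty},\|\dv\CF\|\big).
\]
On the range of $E_\xi$ the semigroup decays at a rate comparable to
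$\eps\xi^2$. So in Duhamel's formula $Z_t$ contributes
$O(\de_0\eps^{-1}\xi^{-5/2})$. After an integration by parts in time, the same
contribution is also $O(\de_0\xi^{-1/2})$. The flux contributes at most
$C\xi^{-2}\sup_t\|E_\xi\Pi\dv\CF\|$. Using Step 1 for $y(0)$, we find
\[
\|E_\xi y\|\ls\de_0\min(\xi^{-1/2},\eps^{-3/4}\xi^{-2}),\qquad
\|E_\xi y_t\|\ls\de_0\xi^{-1/2}.
\]
The second bound comes from the differentiated equation, using the
integration by parts and $\|y_t(0)\|_{H^1}\ls\ka_0$.

Summing, we get $\|y\|_\sharp\ls\sum\xi^{3/2}\|E_\xi y\|\ls\de_0\eps^{-1/2}$.
For any $\xi_0>0$, the frequencies $\xi\le\xi_0$ of $(y,y_t)$ are
$O(\de_0\xi_0)$ in $L^\infty$, and the others are $O(\de_0\xi_0^{-1/2})$ in
$L^2$. By Chebyshev's inequality, the set where $|(y,y_t)|>C\de_0\xi_0$ has
measure $O(\xi_0^{-3})$. Thus $\|(y,y_t)\|_{3,\infty}\ls\de_0$, which completes
the proof of \eqref{boot}.
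\end{proof}

\section{$L^2$ estimates}\label{secL2}

Let $\Gamma$ be the symmetric bilinear map with
$\sM\,\Gamma(f,f)=Q(\sM f,\sM f)$. Put
\[
L=-2\Gamma(\sM,\cdot)=\nu-K,\qquad\CT=v\cdot\na+\eps^{-1}L,\qquad
P_\ga g=\sqrt{2\pi M_-}\int_{n\cdot v'>0}g\sM\,n\cdot v'\,dv' .
\]
We identify $(a,b,c)$ with $(a+b\cdot v+c\frac{|v|^2-3}2)\sM\in\ker L$, and
$(b,c)$ with $(0,b,c)$. The orthogonal projection onto $\ker L$ is $P$. We
write $Pg=(a,b,c)$, $W_g=(b,c)$ and $g^\perp=g-Pg$. Let $|g|_\nu$ be the norm
of $L^2(\nu\,dv)$, and $\|g\|_\nu=\|\,|g|_\nu\|$. For functions of $(x,v)$,
the space $Y_\la$ is taken with values in $L^2(\nu\,dv)$.

Denote by $g=\CS(s,h)$ the solution of
\begin{equation}\label{lin}
g_t+\CT g=s,\qquad g|_{\ga_-}=P_\ga g+h,\qquad g(0)=0 .
\end{equation}
We always assume that
\begin{equation}\label{mass}
\iint s\sM\,dv\,dx=0,\qquad
\int_{n\cdot v<0}h\sM\,n\cdot v\,dv=0\ \text{ on }\pa\Om .
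\end{equation}
Then no mass crosses the wall, and $\int_\Om a=0$.

\begin{lemma}\label{L2}
The function $g=\CS(s,h)$ satisfies
\begin{multline*}
\eps^{-1/2}\|g\|_{L^\infty L^2}+\|g\|_{L^2Y}
\ls\|\nu^{-1/2}s\|_{L^2L^2}+\eps^{-1/2}\|h\|_{L^2L^2}\\
+\min\big(\eps^{-1}\|Ps\|_{L^2(H^1)^*},\ \eps^{-1/2}\|Ps\|_{L^1L^2}\big).
\end{multline*}
\end{lemma}
\begin{proof}
Work on a bounded time interval. Let $S_0$ be the sum of the first two terms
on the right, and put
\[
d=\eps^{-1}\|g^\perp\|_\nu+\eps^{-1/2}|g-P_\ga g|_\pa,\qquad
E=\eps^{-1/2}\|g\|_{L^\infty L^2}+\|d\|_{L^2_t},
\]
where the boundary norm is taken over $\ga_+\cup\ga_-$. By \eqref{mass}, the
energy identity is
\begin{equation}\label{ei}
\frac d{dt}\|g\|^2+\frac2\eps(Lg,g)+|\mathbf 1_{\ga_+}(g-P_\ga g)|_\pa^2
=|h|_\pa^2+2(s,g).
\end{equation}
Hence $E^2\ls S_0^2+\eps^{-1}\int|(Ps,g)|\,dt$.

For $\Phi=(\Phi_1,\Phi_2)\in H^2(\Om;\R^3\times\R)$ let
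\[
\CG\Phi=L^{-1}(v\cdot\na\Phi)^\perp=\hat A:\na\Phi_1+\hat B\cdot\na\Phi_2,
\]
with $\hat A,\hat B$ as in Lemma \ref{coll}. By \eqref{coef},
$(Pg,v\cdot\na\CG\Phi)=-(W_g,\La\Phi)$. Test \eqref{lin} with $\CG\Phi$. Since
$\CG\Phi$ is orthogonal to $v\sM$, the part $P_\ga g$ drops out of the
boundary integral, and
\begin{equation}\label{key}
\big|(g_t-s,\CG\Phi)+(W_g,\La\Phi)+\eps^{-1}(g^\perp,v\cdot\na\Phi)\big|
\ls d\,\big(\eps\|\Phi\|_{H^2}+\eps^{1/2}|\na\Phi|_\pa\big).
\end{equation}
Choose $\Phi=JW_g$. The second term is then $\|W_g\|_\La^2$. By \eqref{J} and
\eqref{agmon}, the third term and the right side are $O(d\|W_g\|_\La)$. The
moments of \eqref{lin} give
$\|\pa_tW_g\|_{-1,\eps}\ls\|g\|_Y+\|\nu^{-1/2}s\|$. So \eqref{J} yields
\[
|(g,\CG\Phi)|\ls\eps^{-1}\|g\|^2,\qquad
|(g,\CG\Phi_t)|\ls\|g^\perp\|\|\na\Phi_t\|
\ls d\,\big(\|g\|_Y+\|\nu^{-1/2}s\|\big).
\]
Integrating \eqref{key} in time, we get
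$\int\|W_g\|_\La^2\,dt\ls(E+S_0)^2+E\|g\|_{L^2Y}$.

The mass and momentum equations satisfy the hypotheses of Lemma \ref{dens},
with $e+\|f\|_{-1,\eps}\ls\|W_g\|_\La+d+\|\nu^{-1/2}s\|$. Since
$\|g\|_Y\ls\|a\|_Y+\|W_g\|_\La+d$, we conclude that $\|g\|_{L^2Y}\ls E+S_0$.
Finally, up to a constant, $\eps^{-1}\int|(Ps,g)|\,dt$ is bounded by each of
\[
\big(\eps^{-1}\|Ps\|_{L^2(H^1)^*}+S_0\big)\|g\|_{L^2Y}
\quad\text{and}\quad\eps^{-1/2}\|Ps\|_{L^1L^2}\,E .
\]
Young's inequality finishes the proof.
\end{proof}

The factor $\eps^{-1/2}$ in front of $h$ can be improved by comparison with
the steady problem.

\begin{lemma}\label{steady}
Let $h\in L^2(\ga_-)$ satisfy \eqref{mass}. Let $k$ solve $\CT k=0$,
$k|_{\ga_-}=P_\ga k+h$, normalized by $\int_\Om(a+c)=0$, where $Pk=(a,b,c)$.
For each $\la\in[\eps,1]$ there is a splitting $k=k'+k''$, linear in $h$, with
\[
\la^{1/2}\|k'\|_{H^1}+\la^{-1/2}\|k''\|_\nu\ls|h|_\pa,\qquad
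\|Pk''\|_{(H^1)^*}\ls(\la^{3/2}+\eps)|h|_\pa .
\]
Moreover $k'=Pk'$, $P(v\cdot\na k')=0$, $k'=P_\ga k'$ on the wall, and
$\iint k''\sM=0$. In particular,
\begin{equation}\label{kY}
\|k\|_{Y_\la}\ls\la^{-1/2}|h|_\pa .
\end{equation}
\end{lemma}
\begin{proof}
Let $|h|_\pa=1$. By \eqref{ei}, $d\ls\eps^{-1/2}$, so
$\|k^\perp\|_\nu\ls\eps^{1/2}$. Conservation of mass gives $b\in L^2_\sigma$.
Testing the equation with $\Phi\in H^1_0$ therefore gives
$(k^\perp,v\cdot\na\Phi)=-(a+c,\dv\Phi_1)$. Taking $\dv\Phi_1=a+c$, we get
$\|a+c\|\ls\eps^{1/2}$. For $\Phi\in H^2\cap H^1_0$, estimate \eqref{key}
becomes
\begin{equation}\label{dual}
\big|(W_k,\La\Phi)-\eps^{-1}(a+c,\dv\Phi_1)\big|
\ls\la^{-1/2}\|\Phi\|_{H^1}+\la^{1/2}\|\Phi\|_{H^2}.
\end{equation}
We use it three times.

First let $\Phi_2=0$, and let $\Phi_1$ solve the Stokes problem with no force
and a prescribed divergence in $H^1$. Then $(b,\La_1\Phi_1)=0$, so
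\eqref{dual} with $\la=1$ gives $\|a+c\|_{(H^1)^*}\ls\eps$.

Next let $\Phi=\sA^{-1}\Pi\phi$ with $\phi\in H^1$, so that
$\|\Phi\|_{H^3}\ls\|\phi\|_{H^1}$. By \eqref{dual} and interpolation,
\[
|(W_k,\phi)|^2\ls\la^{-1}(\sA^{-1}\Pi\phi,\phi)+\la^3\|\phi\|_{H^1}^2 .
\]
The right side is the square of a Hilbert norm on $H^1$. Let $\psi$ be the
Riesz representative of $W_k$ for this norm. Put
$W'=(b',c')=\la^{-1}\sA^{-1}\Pi\psi$ and $W''=W_k-W'$. Then
$(W'',\phi)=\la^3(\psi,\phi)_{H^1}$, and so
\[
\|W'\|_{H^1}\ls\la^{-1/2},\qquad\|W''\|_{(H^1)^*}\ls\la^{3/2}.
\]

Last let $\Phi=\sA^{-1}W''$, so that $\|\Phi\|_{H^1}\ls\la^{3/2}$. Then
\[
\|W''\|^2=(W_k,\La\Phi)-(W',W'')\ls\la+\la^{1/2}\|W''\|,
\]
whence $\|W''\|\ls\la^{1/2}$.

Set $k'=(C_0-c',b',c')$, where the constant $C_0=O(\la^{3/2})$ is chosen so
that $k''=k-k'$ has mass zero. The bounds follow. The identities for $k'$ hold
because $\dv b'=0$ and $W'\in H^1_0$.
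\end{proof}

From now on $T=\infty$. Extend functions by zero to $t<0$, and define
\[
D_\tau g(t)=g(t)-g(t-\tau),\qquad
\|g\|_{\CB E}=\|g\|_{L^2E}+\sum_\tau\tau^{-1/2}\|D_\tau g\|_{L^2E},
\]
where $\tau$ runs through the numbers $\eps,2\eps,4\eps,\dots$ not exceeding
$1$. Clearly
\begin{equation}\label{B}
\|g\|_{\CB E}\ls\eps^{-1/2}\|g\|_{L^2E},\qquad
\|g\|_{\CB E}\ls\|(g,g_t)\|_{L^2E}+|\log\eps|\,\|g(0)\|_E .
\end{equation}
Since $\CS$ commutes with $D_\tau$, Lemma \ref{L2} gives
\begin{equation}\label{micro}
\eps^{-1/2}\|\CS(s,0)\|_{L^\infty L^2}+\|\CS(s,0)\|_{\CB Y}
\ls\|\nu^{-1/2}s\|_{\CB L^2}\qquad\text{if }Ps=0 .
\end{equation}

\begin{proposition}\label{wall}
Suppose that $h(0)=0$ and
\begin{equation}\label{h}
\eps^{-1/4}\|(h,h_t)\|_{L^2L^2}+\eps^{-1/2}\|h\|_{L^\infty L^2}\ls\ka_0 .
\end{equation}
Let $g=\CS(0,h)$, and let $k(t)$ be the steady solution for $h(t)$. Then
\[
\eps^{-1/2}\|g\|_{L^\infty L^2}+\|g-k\|_{\CB Y}\ls\ka_0 .
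\]
\end{proposition}
\begin{proof}
We have $g-k''=\CS(v\cdot\na k'-k''_t,0)$. By Lemmas \ref{L2} and
\ref{steady},
\[
\eps^{-1/2}\|g-k''\|_{L^\infty L^2}+\|g-k\|_{L^2Y}
\ls\la^{-1/2}\|h\|_{L^2L^2}+(1+\eps^{-1}\la^{3/2})\|h_t\|_{L^2L^2}.
\]
With $\la=\sqrt\eps$ this gives the $L^\infty L^2$ and $L^2Y$ bounds. Now apply
it to $D_\tau h$ with $\la=\sqrt{\eps\tau}$. Since
$\|D_\tau h\|_{L^2L^2}\ls\ka_0\eps^{1/4}\tau$, we get
\[
\|D_\tau(g-k)\|_{L^2Y}\ls\ka_0(\tau^{3/4}+\eps^{1/4}).
\]
Use this for $\tau\ge\sqrt\eps$. For $\tau<\sqrt\eps$, Lemma \ref{L2} and
\eqref{kY} bound the same norm by
$C\eps^{-1/2}\|D_\tau h\|_{L^2L^2}\ls\ka_0\eps^{-1/4}\tau$. With the weight
$\tau^{-1/2}$, both ranges sum to $O(\ka_0)$.
\end{proof}

\section{$L^\infty$ estimates}\label{secinf}

Let $t_b(x,v)$ be the backward exit time from $\Om$. For a function
$q(t,x,v)$ put
\[
Iq=\int_0^{\min(t,t_b)}e^{-\nu t'/2\eps}\,w|q|(t-t',x-t'v,v)\,dt',\qquad
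\langle q\rangle=\sup_{t,x}\int|q|\,\nu\sM\,dv .
\]

\begin{lemma}\label{ray}
Let $\ell>0$ and let $\eps$ be small. Suppose that $wg$ is bounded on $[0,T]$
and that
\[
g_t+v\cdot\na g+\eps^{-1}\tilde\nu g=q,\qquad g|_{\ga_-}=P_\ga g,\qquad
\tilde\nu(t,x,v)\ge\nu/2 .
\]
Then $w|g|\ls\|wg(0)\|_\infty+Iq+\langle Iq\rangle$. The same holds with $g$,
$g(0)$ and $q$ replaced by their negative parts.
\end{lemma}
\begin{proof}
Write $P_\ga g=\zeta(t,x)\sM$. Integration along the backward ray gives
\[
w|g|\le\|wg(0)\|_\infty+Ce^{-\nu t_b/2\eps}\|\zeta\|_\infty+Iq .
\]
On $\ga_+$, the interior ball condition gives $t_b\gtrsim n\cdot v/|v|^2$. So
$\int_{n\cdot v>0}e^{-\nu t_b/2\eps}\nu\sM\,dv\to0$ as $\eps\to0$, uniformly
on $\pa\Om$. Insert the bound into the definition of $\zeta$ and absorb. This
gives $\|\zeta\|_\infty\ls\|wg(0)\|_\infty+\langle Iq\rangle$. The argument for
negative parts is identical.
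\end{proof}

The proof shows that the equation for $\zeta$ is a contraction. Also $K$ is
bounded in the norm $\|w\,\cdot\|_\infty$. So the linear problem below has a
mild solution with $wg$ bounded on bounded time intervals. Define
\[
\CA(g)=\sup_{t,x}\ \eps^{-4}\int_{t-\eps}^t\int_{\Om\cap B(x,\eps)}|g|_\nu .
\]

\begin{proposition}\label{Linf}
If $g_t+\CT g=s$ and $g|_{\ga_-}=P_\ga g$, then
\[
\|wg\|_\infty\ls\|wg(0)\|_\infty+\eps\|\nu^{-1}ws\|_\infty+\CA(g).
\]
Moreover, every function $g$ satisfies
$\CA(g)\ls\eps^{-1/2}\min(\|g\|_{L^\infty Y},\|g\|_{\CB Y})$.
\end{proposition}
\begin{proof}
Work on a bounded time interval. Let $H=\|wg\|_\infty$, let $H_0$ be the sum of
the first two terms on the right, and let $m(t,x)=\int|g|\sM\,dv$. Apply Lemma
\ref{ray} with $q=\eps^{-1}Kg+s$. By \eqref{K}, for any $\eta>0$,
\[
w|g|\ls H_0+\eta H+C_\eta(\tilde m+\langle\tilde m\rangle),\qquad
\tilde m=\frac1\eps\int_0^{\min(t,t_b)}e^{-\nu t'/2\eps}m(t-t',x-t'v)\,dt' .
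\]
One fixed small $\eta$ gives $H\ls H_0+\|m\|_\infty$. Integration in $v$ gives
$\|m\|_\infty\ls H_0+\eta H+C_\eta\langle\tilde m\rangle$ for every $\eta$.

In $\langle\tilde m\rangle$, consider the region
$\eta'\eps\le t'\le\eps/\eta'$, $|v|\le1/\eta'$. There the substitution
$y=x-t'v$ has $dv\le(\eta'\eps)^{-3}dy$, so this region contributes at most
$C_{\eta'}\CA(g)$. Its complement contributes $O(\eta'H)$. Choosing $\eta$ and
then $\eta'$ small proves the first claim.

For the second, let $\phi_\tau$ be the mean of $\|g\|_Y$ over $(t-\tau,t)$.
H\"older's inequality and $H^1\subset L^6$ give
$\CA(g)\ls\eps^{-1/2}\sup_t\phi_\eps$. Now
$|\phi_\tau-\phi_{2\tau}|\le\tau^{-1/2}\|D_\tau g\|_{L^2Y}$, and
$\phi_\tau\le\|g\|_{L^2Y}$ for $\tau\ge1$. Summing gives
$\phi_\eps\le\|g\|_{\CB Y}$.
\end{proof}

\section{Global-in-time existence}\label{secglob}

\begin{proof}[Proof of Theorem \ref{main}]
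Let $M=M_{[\rho,u,\theta]}$ for the flow of Theorem \ref{fluid}. Until Step 3
we assume $\ell\ge4$, which only strengthens \eqref{rates}. Write
\[
M=M_-+\eps\sM f_M,\qquad F=M+\eps\sM\,r .
\]
Then $\eps f_M$ is a smooth function of $\eps V=O(\eps^{1/2})$, with values in
$w^{-1}L^\infty_v$ and with linear part $\eps V$. On the wall
$f_M=P_\ga f_M$. The identity $Q(M,M)=0$ means that
$\eps^{-1}Lf_M=\Gamma(f_M,f_M)$. So \eqref{BE} is solved by $r=r_1+r_2$, where
\begin{equation}\label{fix}
r_1=-\CS\big((\pa_t+v\cdot\na)f_M,0\big),\qquad
r_2=\CS\big(\Gamma(2f_M+r_1+r_2,r_1+r_2),0\big).
\end{equation}

\emph{Step 1. The linear part.} Let $\Xi=(\Sigma,\mathsf q)$, where
$\Sigma=\mu\sigma(U)$ and $\mathsf q=\ka\na\vt+\eps\Sigma U$ are the
dissipative fluxes of momentum and energy. Thus $\Xi=\alpha(\eps W)\na W$, and
$\eps W$, $\eps W_t$ are bounded in $H^2$. Theorem \ref{fluid} gives
\begin{multline}\label{Xi}
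\eps^{1/2}\|(\Xi,\Xi_t)\|_{L^2L^2}+\eps\|(\Xi,\Xi_t)\|_{L^2H^1}
+\eps^{1/2}\sup_t\big(\|\Xi\|+|\Xi|_\pa\big)\\
+\|\Xi(0)\|+\eps^{1/2}\|\Xi(0)\|_{H^1}\ls\ka_0 .
\end{multline}
It follows that $\Xi-e^{-t/\eps}\Xi(0)$ satisfies \eqref{Xi} too. Put
\[
\sG=-\frac{\hat A:\Sigma}{2\mu_1}-\frac{\hat B\cdot\mathsf q}{\ka_1},\qquad
\tilde\sG=\sG-e^{-t/\eps}\sG(0),\qquad h=\eps(P_\ga\tilde\sG-\tilde\sG).
\]
Then $h(0)=0$, and $h$ satisfies \eqref{mass} because $P\tilde\sG=0$. It
satisfies \eqref{h} by \eqref{Xi} and the trace inequality. By linearity,
\[
r_1=\eps\tilde\sG+\CS(0,h)-\CS(s_1+s_2+s_3,0),
\]
where
\[
s_1=(\pa_t+v\cdot\na)f_M+L\sG+\eps v\cdot\na\sG,\qquad s_2=\eps\tilde\sG_t,
\qquad s_3=-e^{-t/\eps}(L+\eps v\cdot\na)\sG(0).
\]
By \eqref{coef}, the fluxes of mass, momentum and energy of $\sG$ are $0$,
$-\Sigma$ and $-\mathsf q$. So \eqref{NS} says exactly that $Ps_1=0$. Hence
\[
s_1=s_0+\eps(v\cdot\na\sG)^\perp,\qquad
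s_0=\big((\pa_t+v\cdot\na)f_M\big)^\perp+L\sG .
\]
The terms of $s_0$ that are linear in $V$ cancel. Therefore
\[
|s_0|_\nu\ls\eps|V||\na_{t,x}V|,\qquad
|\pa_ts_0|_\nu\ls\eps|V||\na_{t,x}V_t|+\eps|V_t||\na_{t,x}V| .
\]
We use $\|V\|_\infty\ls\ka_0\eps^{-1/2}$ for the terms containing $|V|$, and
\eqref{prod} for the last one. With Theorem \ref{fluid} and \eqref{Xi}, this
gives
\[
\|(s_1,\pa_ts_1)\|_{L^2L^2}\ls\ka_0,\qquad
\|s_1(0)\|+\|(s_2,s_3)\|_{L^2L^2}+\eps^{-1/2}\|s_3\|_{L^1L^2}
\ls\ka_0\eps^{1/2}.
\]
By \eqref{B}, $\|s_1+s_2\|_{\CB L^2}+\|\eps\tilde\sG\|_{\CB Y}\ls\ka_0$. Apply
\eqref{micro} to $s_1+s_2$, Lemma \ref{L2} and \eqref{B} to $s_3$, and
Proposition \ref{wall} to $h$. With $k$ the steady solution for $h$, this
bounds the first two terms in
\begin{equation}\label{r1}
\eps^{-1/2}\|r_1\|_{L^\infty L^2}+\|r_1-k\|_{\CB Y}
+\eps^{1/2}\|wr_1\|_\infty\ls\ka_0 .
\end{equation}
For the third, apply Proposition \ref{Linf} to $f_M+r_1=f_M+k+(r_1-k)$, whose
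source is $\Gamma(f_M,f_M)$. Here $\|wf_M\|_\infty\ls\ka_0\eps^{-1/2}$, and
$\|k\|_{L^\infty Y}\ls\ka_0$ by \eqref{kY} and \eqref{h}.

\smallskip
\emph{Step 2. The fixed point.} Define
\begin{align*}
\nn g_\la&=\eps^{-1/2}\|g\|_{L^\infty L^2}+\eps^{1/2}\|wg\|_\infty
+\|g\|_{\CB Y_\la},\\
\|s\|_\CZ&=\|\nu^{-1/2}s\|_{\CB L^2}+\eps^{3/2}\|\nu^{-1}ws\|_\infty .
\end{align*}
We have $\nn g_{\sqrt\eps}\le\nn g_\eps$. By \eqref{r1}, \eqref{kY} and
\eqref{h}, $\|k\|_{\CB Y_{\sqrt\eps}}+\nn{r_1}_{\sqrt\eps}\ls\ka_0$. If $Ps=0$,
then \eqref{micro} and Proposition \ref{Linf} give
$\nn{\CS(s,0)}_\eps\ls\|s\|_\CZ$. We claim that
\begin{equation}\label{G}
\|\Gamma(f,g)\|_\CZ\ls\nn f_{\sqrt\eps}\nn g_{\sqrt\eps},\qquad
\|\Gamma(f_M,g)\|_\CZ\ls\ka_0\nn g_\eps,\qquad
\|\Gamma(f_M,r_1)\|_\CZ\ls\ka_0^2 .
\end{equation}
The $L^\infty$ parts are immediate from \eqref{Gam}. For the other parts we
use \eqref{Gam}, \eqref{prod} and
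\[
D_\tau\Gamma(f,g)=\Gamma(f,D_\tau g)+\Gamma\big(D_\tau f,g(\cdot-\tau)\big).
\]
Since $\ell\ge4$, H\"older's inequality gives
$\|\,|g|_\nu\|_3^3\ls\|g\|^2\|wg\|_\infty$. So
$\|\,|g|_\nu\|_3+\sqrt\eps\,\|\,|g|_\nu\|_\infty\ls\nn g_{\sqrt\eps}$, and
\eqref{prod} with $\la=\sqrt\eps$ proves the first bound.

Likewise $\|V\|_{3,\infty}+\sqrt\eps\|V\|_\infty\ls\ka_0$. This handles every
term in the other two bounds, except those in which $D_\tau$ falls on $f_M$.
Those terms vanish for $t<\tau$. On $t>\tau$, Theorem \ref{fluid} and
\eqref{agmon} give
\[
\|D_\tau V\|_{L^\infty L^{3,\infty}}\ls\ka_0\tau,\qquad
\|D_\tau V\|_{L^2L^\infty}\ls\ka_0\tau^{1/2}\eps^{-3/4}.
\]
Apply \eqref{prod}, first with $\la=\eps$, then with $\la=\sqrt{\eps\tau}$ and
\eqref{kY}:
\begin{align*}
\big\||D_\tau V|\,|g(\cdot-\tau)|_\nu\big\|_{L^2L^2}
&\ls\ka_0(\tau+\eps^{1/2})\|g\|_{L^2Y},\\
\big\||D_\tau V|\,|k(\cdot-\tau)|_\nu\big\|_{L^2L^2}
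&\ls\ka_0\tau\la^{-1/2}\|h\|_{L^2L^2}
+\ka_0\tau^{1/2}\eps^{-3/4}\la^{1/2}\|h\|_{L^\infty L^2}
\ls\ka_0^2\tau^{3/4}.
\end{align*}
Now $\sum_\tau\tau^{-1/2}(\tau^{3/4}+\eps^{1/2})\ls1$. Writing
$r_1=(r_1-k)+k$, we obtain \eqref{G}.

By \eqref{G}, the right side of the equation for $r_2$ in \eqref{fix} has norm
$O(\ka_0^2)$ and Lipschitz constant $O(\ka_0)$ on the ball
$\nn{r_2}_\eps\le\ka_0$. For small $\ka_0$ it has a fixed point. This gives a
global solution with $\nn r_{\sqrt\eps}\ls\ka_0$, which implies \eqref{rates}.

\smallskip
\emph{Step 3. Positivity and uniqueness.} Here any $\ell>0$ is allowed. Write
the loss term of $Q(F,F)$ as $\nu[F]F$, and let $\Gamma_+$ be the gain part of
$\Gamma$. Put $f=F/\sM$. Since $\|w(f-\sM)\|_\infty\ls\eps^{1/2}$, we have
$\tilde\nu:=\nu[F]\ge\nu/2$ and $\nu w|f|\ls1+\eps^{1/2}\nu$.

Lemma \ref{ray} applies to $f$ with $\eps q=\Gamma_+(f,f)$, and the negative
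parts satisfy $\eps q^-\le2\Gamma_+(|f|,f^-)$. Let $H$ be the supremum of
$wf^-$ on $[0,T]$. By \eqref{gain}, $H\ls(\eta+C_\eta T/\eps)H$. So $H=0$ if
$\eta$ and then $T$ are small. Iteration in time gives $F\ge0$.

Let $F+\sM g$ be another solution on a bounded interval, with $wg$ bounded.
Lemma \ref{ray} applies to $g$ with
\[
\eps q=\Gamma_+(2f+g,g)-\nu[\sM g](f+g).
\]
Let primed constants depend on $g$ and $\eps$, and let $H$ now be the supremum
of $w|g|$ on $[0,T]$. Since $w|q|\le C'\nu$, the lemma first gives
$|g|\le C'T\nu$. Hence $|\nu[\sM g]|\le\nu\min(CH,C'T)$. A second application,
with \eqref{gain}, gives $H\le(C\eps^{1/2}+C'\eta+C'_\eta T)H$. Again $H=0$ for
small $\eta$ and $T$, and iteration gives $g=0$.
\end{proof}

\section{Appendix}\label{secapp}

The following facts are classical. Those concerning evolution equations are
needed only for fixed $\eps$.

\begin{lemma}
We have $|f|_\pa^2\ls\|f\|\|f\|_{H^1}$ and
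\begin{gather}
\|f\|_\sharp+\|\na f\|_{3,1}\ls\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2},\qquad
\|fg\|_{H^1}+\|g\na f\|\ls\|f\|_\sharp\|g\|_{H^1},\label{agmon}\\
\|f+g\|_{H^2}\ls\eps^{-1/2}\|f+g\|_{H^1}+\eps^{1/2}\|f\|_{H^3}+\|g\|_{H^2}.
\label{split}
\end{gather}
\end{lemma}
The bounds \eqref{agmon} combine the Agmon, trace, Sobolev and H\"older
inequalities. For \eqref{split}, extend $f$ and $g$ to $\R^3$ and cut at
frequency $\eps^{-1/2}$. The first term bounds the low frequencies, and the
other two bound the high ones. Inequality \eqref{prod} follows from
$H^1\subset L^{6,2}$.

\begin{lemma}[{see \cite[Chapters III and IV]{Ga}}]\label{ell}
Let $m\ge0$ be an integer, $f\in H^{m-1}$, and $g\in H^m$ with mean zero. The
Stokes problem $\La_1z+\na\pi=f$, $\dv z=g$, $z|_{\pa\Om}=0$, $\int_\Om\pi=0$
has a unique solution, and
\[
\|z\|_{H^{m+1}}+\|\pi\|_{H^m}\ls\|f\|_{H^{m-1}}+\|g\|_{H^m}.
\]
The projection $\Pi$ is bounded on $H^1$.
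\end{lemma}

\begin{lemma}[see \cite{CIP,GPS,Guo}]\label{coll}
We have $\nu\sim1+|v|$ and $P\Gamma=0$. The operator $K$ is bounded on $L^2_v$,
$L$ is self-adjoint, and $(Lg,g)\gtrsim\|g^\perp\|_\nu^2$. Let
\[
A=\big(v\otimes v-\tfrac13|v|^2I\big)\sM,\qquad B=\tfrac12(|v|^2-5)v\sM,\qquad
\hat A=L^{-1}A,\qquad\hat B=L^{-1}B .
\]
Then $\nu\hat A,\nu\hat B\in L^2_v$, $\hat A$ is even, $\hat B$ is odd, and
\begin{equation}\label{coef}
\int\hat A_{ij}A_{kl}\,dv
=\mu_1\big(\de_{ik}\de_{jl}+\de_{il}\de_{jk}-\tfrac23\de_{ij}\de_{kl}\big),
\qquad\int\hat B_iB_j\,dv=\ka_1\de_{ij}.
\end{equation}
For $\ell>0$ and $\eta>0$, with all norms taken in $v$,
\begin{gather}
\|\nu^{-1/2}\Gamma(f,g)\|\ls|f|_\nu|g|_\nu,\qquad
w|\Gamma(f,g)|\ls\nu\|wf\|_\infty\|wg\|_\infty,\label{Gam}\\
w|Kg|\le\eta\|wg\|_\infty+C_\eta\int|g|\sM\,dv,\label{K}\\
w|\Gamma_+(f,g)|\le(\eta\nu+C_\eta)\|wf\|_\infty\|wg\|_\infty .\label{gain}
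\end{gather}
\end{lemma}
We derive the last two bounds. By \cite[Lemma 3]{Guo}, the kernel of $K$
satisfies
\[
|K(v,v')|\ls|v-v'|^{-1}e^{-c_0|v-v'|^2},\qquad
\int|K(v,v')|\frac{w(v)}{w(v')}\,dv'\ls\frac1{1+|v|}.
\]
So large $|v|$, then large $|v'|$ and small $|v-v'|$, contribute at most
$\eta\|wg\|_\infty$. Elsewhere the kernel is bounded, which gives \eqref{K}.
The ratio $w(v)/(w(v')w(v_*'))$ is at most $1$, and for almost every
$(v_*,\omega)$ it tends to $0$ as $v\to\infty$ along a ray. Dominated
convergence and rotation invariance give \eqref{gain}.

\begin{lemma}[see \cite{EGKM1}]
Fix $\eps$ and $T<\infty$. For square integrable $s$ and $h$ satisfying
\eqref{mass}, problem \eqref{lin} has a unique solution $g\in C([0,T];L^2)$
such that $\nu^{1/2}g$ and the traces on $\ga_\pm$ are square integrable. The
steady problem of Lemma \ref{steady} has a solution with the same
integrability, unique up to multiples of $\sM$. Green's identity holds for
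these solutions.
\end{lemma}

\begin{lemma}\label{local}
Fix $\eps$. Let $V(0)\in H^2$, $W(0)\in H^1_0$ and
$\eps\|V(0)\|_\infty\le1/2$. Then \eqref{V} has a unique solution
$V\in C([0,T];H^2)$ with $W\in L^2H^3$ and $W_t\in L^2H^1_0$. The time $T$
depends only on $\eps$ and a bound for $\|V(0)\|_{H^2}$. Suppose also that
$W_t(0)\in H^2\cap H^1_0$. Then, as long as the solution exists,
$(W,W_t,\vr_t,V_{tt})$ is continuous in $H^3\times H^2\times H^1\times L^2$,
and $W_{tt}\in L^2H^1_0$.
\end{lemma}
The first part is the classical $H^2$ local theory; see \cite{VZ}. One
iterates between the transport equation for $\vr$ and the parabolic system
$W_t+\alpha\La W=\beta(V,\na V)$. The dependence of $\mu$ and $\ka$ on $\theta$
is harmless. Indeed, the iteration needs $\na\alpha\,\La W$ and $\na\beta$ in
$L^2L^2$, and $\alpha_t\La W$ and $\beta_t$ in $L^2H^{-1}$. By interpolation
these terms are $L^4$ in time, which supplies the small factor $T^{1/4}$.

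The second part is linear parabolic regularity. The continuity equation gives
$\vr_t\in C_tH^1$ and $\vr_{tt}\in L^2L^2$. Next, $W_t$ solves a linear
parabolic system with first-order coefficients in $L^2L^\infty$, zeroth-order
coefficients in $L^2L^3$ and source in $L^2L^2$. Hence
$W_t\in C_tH^1\cap L^2H^2$, $W_{tt}\in L^2L^2$ and $W\in C_tH^3$. The source in
the equation for $W_{tt}$ then lies in $L^2H^{-1}$, so
$W_{tt}\in C_tL^2\cap L^2H^1_0$. The equations give the remaining assertions.

\end{document}
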